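\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\size{\mathop{\mathrm{size}}}
\newcommand\eps{\varepsilon}
\newcommand\Own{\mathcal O}

\title{Bounded nesting, $D_p$-circularity,\\ and the recognition of circular-arc bigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Safe gave linear-time recognition algorithms for the $D$-circular property and for proper circular-arc bigraphs, that is, the bipartite intersection graphs of two families of arcs neither of which has nested members. We study how far the hypothesis of properness can be relaxed. For every fixed $p$, we show that linear time is still achievable when one of the two families may contain chains of $p$ nested arcs. The same holds for the corresponding generalization of the $D$-circular property. In contrast, we prove that recognizing arbitrary circular-arc bigraphs is NP-complete, which settles an open problem. The same reduction shows that recognizing interval bigraphs, interval digraphs, circular-arc digraphs, and normal circular-arc graphs is NP-complete. Hence, unless $\mathrm P=\mathrm{NP}$, the published polynomial-time algorithms for interval bigraphs are incorrect. For one of them we give an explicit counterexample.
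\end{abstract}

\section{Introduction}

In 1982, Harary, Kabell, and McMorris~\cite{HKM} introduced bipartite intersection graphs. A \emph{bimodel} of a bipartite graph assigns a set to each vertex so that two vertices on opposite sides of the bipartition are adjacent exactly when their sets meet. Nothing is required of two vertices on the same side. The graph is an \emph{interval bigraph} if the sets can be taken to be intervals on a line, and a \emph{circular-arc bigraph} if they can be taken to be arcs on a circle. Circular-arc bigraphs go back, in the language of digraphs, to Sen, Das, and West~\cite{SDW}, and were studied further by Basu, Das, Ghosh, and Sen~\cite{BDGS}.

We identify a binary matrix $M$ with the bipartite graph having $M$ as its biadjacency matrix, and each row with the set of columns in which it has a $1$. The \emph{depth} of a family of arcs is the largest $t$ for which it has members $A_1\subsetneq\cdots\subsetneq A_t$. A \emph{$(p,q)$-bimodel} of $M$ is a bimodel by arcs in which the arcs of the rows have depth at most $p$ and those of the columns have depth at most $q$. The \emph{proper circular-arc bigraphs} are those having a $(1,1)$-bimodel.

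An order of the columns is a \emph{circular-ones order} if every row is a circular interval of it. It is a \emph{$D$-circular order} if, in addition, so is the difference $s-r$ of any two rows. A matrix admitting such an order has the \emph{circular-ones property} or the \emph{$D$-circular property}, respectively. Safe characterized the $D$-circular property and proper circular-arc bigraphs by minimal forbidden submatrices and proved the following.

\begin{thm}[\cite{Safe}]\label{thm:safe}
Given a matrix $M$, one can find in linear time either a $(1,1)$-bimodel of $M$ or a minimal submatrix having none. The same is true for $D$-circular orders.
\end{thm}

We say that a circular-ones order is \emph{$D_p$-circular} if the rows can be split into at most $p$ classes such that the order is $D$-circular for each class. These properties start with the $D$-circular property, for $p=1$, and exhaust the circular-ones property as $p$ grows. Our first result extends linear-time recognition to this whole hierarchy.

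\begin{thm}\label{thm:linear}
For each fixed positive integer $p$, there is a linear-time algorithm that finds a $(p,1)$-bimodel of a given matrix or reports that there is none. The same is true for $D_p$-circular orders.
\end{thm}

The algorithm of~\cite{Safe} adds differences of rows to the matrix and then tests the circular-ones property. This approach is not available for $p\geq2$, because it is not known in advance which differences must be circular intervals. The closest precedent for our approach is the algorithm of Klav\'ik, Otachi, and \v Sejnoha~\cite{KOS} for interval graphs of bounded nesting. From it we take the idea of processing a PQ-tree while recording whether nested chains reach the ends of a subtree. On a circle, a chain may involve two distant subtrees, and most of our work goes into handling this interaction.

It is natural to ask whether properness can be dropped altogether. The existence of an efficient recognition algorithm for circular-arc bigraphs has remained open; see, for instance, Paul and Das~\cite{PD}. Our main result settles this problem.

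\begin{thm}\label{thm:hard}
Deciding whether a bipartite graph is a circular-arc bigraph is NP-complete. So is deciding whether it is an interval bigraph.
\end{thm}

The second assertion is at odds with the literature. Polynomial-time recognition algorithms for interval bigraphs were published by M\"uller~\cite{Muller} and by Rafiey~\cite{Rafiey}; see also~\cite{MR}. By Theorem~\ref{thm:hard}, they cannot be correct unless $\mathrm P=\mathrm{NP}$. Our reduction is short, and the only outside result it uses is the NP-completeness of planar monotone $3$-satisfiability~\cite{dBK}. We also show, with no complexity assumption, that the algorithm in the arXiv version of~\cite{Rafiey} can fail on a graph with $50$ vertices. We do not identify a faulty step in~\cite{Muller}.

Section~\ref{sec:defs} collects the conventions and the known results that we need. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear}. Section~\ref{sec:hard}, which does not depend on Section~\ref{sec:linear}, proves Theorem~\ref{thm:hard} and derives its consequences. The verification of the counterexample is deferred to Appendix~\ref{sec:app}.

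\section{Definitions and preliminaries}\label{sec:defs}

We write $[k]=\{1,\ldots,k\}$. Intervals and arcs are closed and may be single points, and no arc is the whole circle. For intervals, $[a,b]\Subset[a',b']$ means that $a'<a$ and $b<b'$. A row is \emph{trivial} if it is empty or contains every column.

\subsection*{Algorithms}

As in~\cite{Safe}, a matrix $M$ is given by the lists of the ones in its rows, and $\size(M)$ is its total number of rows, columns, and ones. Linear time means time $O(\size(M))$. In Section~\ref{sec:linear}, the word ``bounded'' and all implicit constants allow a dependence on $p$.

We use the following consequence of Parikh's theorem and of quantifier elimination in Presburger arithmetic.

\begin{thm}[\cite{GS,Parikh}]\label{thm:parikh}
The set of vectors of letter counts of the words in a regular language is defined by a Boolean combination of linear inequalities and congruences, which can be computed from an automaton for the language.
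\end{thm}

\subsection*{PQ-trees}

A \emph{PQ-tree} is a rooted ordered tree whose internal nodes have at least two children and are labeled P or Q. A \emph{frontier} is an order of the leaves obtained by permuting the children of P-nodes arbitrarily and reversing the children of some Q-nodes.

\begin{thm}[\cite{BL}]\label{thm:pq}
Given a family $\mathcal S$ of nonempty subsets of a set $V$, one can decide in linear time whether some linear order of $V$ makes every member of $\mathcal S$ consecutive. If so, one can build in linear time a PQ-tree whose frontiers are precisely these orders.
\end{thm}

We say that $S\in\mathcal S$ is \emph{owned} by the lowest common ancestor of its elements. As $S$ is consecutive in every frontier, either it consists of all the leaves below its owner, or its owner is a Q-node and $S$ consists of all the leaves below two or more consecutive children. The owner and these children are found in time $O(|S|)$ by climbing from the first and last leaves of $S$.

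\subsection*{Planar monotone formulas}

A clause is \emph{positive}, or has \emph{sign} $+$, if none of its variables is negated. It is \emph{negative}, or has sign $-$, if all of them are. Consider a conjunction of positive and negative clauses with at most three literals each. A \emph{monotone rectilinear drawing} of it is a drawing without crossings of the following kind. The variables are disjoint segments of a horizontal line. The positive clauses are horizontal segments above the line, and the negative clauses are horizontal segments below it. Each clause is joined to each of its variables by a vertical segment.

\begin{thm}[\cite{dBK}]\label{thm:sat}
Deciding the satisfiability of a formula given with a monotone rectilinear drawing is NP-complete.
\end{thm}

Removing repeated literals and propagating unit clauses only erases parts of the drawing. Hence we may assume that each clause has two or three distinct variables.

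\section{$D_p$-circular property and $(p,1)$-bimodels}\label{sec:linear}

In this section, $p$ is fixed and we prove Theorem~\ref{thm:linear}. Subsection~\ref{ssec:layouts} turns the problem into one about intervals of two colors. Subsection~\ref{ssec:sign} shows that a bounded amount of information about each subtree of a PQ-tree suffices. Subsection~\ref{ssec:mono} contains two auxiliary lemmas, and Subsection~\ref{ssec:algo} gives the algorithm.

\subsection{Connection with layouts}\label{ssec:layouts}

Let $M$ have $\ell$ columns. A \emph{circular layout} of $M$ numbers the columns by the residues modulo $\ell$ and assigns to each row $r$ an interval $[i,j]$ with integer endpoints such that $j-i=|r|$ and $r$ consists of the columns $i+1,\ldots,j$. The interval is defined up to translation by multiples of $\ell$. For a nontrivial row, it is determined by the numbering. We write $r\Subset s$ if this relation holds for some translates of the intervals of $r$ and $s$. This is a strict partial order on the rows, and the \emph{depth} of the circular layout is the largest number of rows in a chain of it.

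\begin{lem}\label{lem:circular}
A matrix has a $(p,1)$-bimodel if and only if it has a circular layout of depth at most $p$, and the bimodel can be obtained from the layout in linear time. A circular-ones order is $D_p$-circular if and only if the circular layout it defines on the nontrivial rows has depth at most $p$.
\end{lem}

\begin{proof}
Consider a $(p,1)$-bimodel on $\mathbb R/\mathbb Z$. No lift to $\mathbb R$ of a column arc properly contains another. So these lifts can be listed as $(B_i)_{i\in\mathbb Z}$, with both endpoints nondecreasing, in such a way that $B_{i+\ell}=B_i+1$ belongs to the same column as $B_i$. This numbers the columns.

Let $[x,y]$ be a lift of the arc of a row. Let $i$ be the last index such that $B_i$ ends before $x$, and let $j$ be the last index such that $B_j$ begins at or before $y$. Then $[x,y]$ meets precisely $B_{i+1},\ldots,B_j$, and we assign $[i,\min(j,i+\ell)]$ to the row. Suppose that this interval is $\Subset$ the one obtained from another lift $[x',y']$, with indices $i'$ and $j'$. Then its length is less than $\ell$, so $i'<i$ and $j<j'$. This gives $x'<x$ and $y<y'$. Hence the layout has depth at most $p$.

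Conversely, consider a circular layout. On $\mathbb R/\ell\mathbb Z$, represent column $i$ by the point $i-\frac12$, and a row with interval $[i,j]$ by the arc
\[ [\,i-f(j-i),\ j+f(j-i)\,],\qquad\text{where } f(t)=\frac{\ell-2t}{8\ell}. \]
As $f$ decreases from $\frac18$ to $-\frac18$ on $[0,\ell]$, these are arcs and they form a bimodel. Suppose that the arc of $[i,j]$ is properly contained in that of $[i',j']$. For suitable translates we get $i'\leq i$ and $j\leq j'$, not both with equality. Thus $f(j'-i')<f(j-i)$, and the containment forces $i'<i$ and $j<j'$. So the depth of the row arcs is at most that of the layout.

Finally, for circular intervals $r$ and $s$, the set $s-r$ fails to be a circular interval exactly when both are nontrivial and $r\Subset s$. The last assertion follows, because a partial order splits into $p$ antichains exactly when it has no chain of $p+1$ elements.
\end{proof}

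We now cut the circle, using Tucker's complementation of rows~\cite{Tucker}. We assume $\ell\geq2$, as otherwise every circular layout has depth at most $1$. Let $z$ be a column with the fewest ones, and let $V$ be the set of the other columns. With a row $r$ we associate the set $r$ with \emph{color} $0$ if $z\notin r$, and the set $V-r$ with color $1$ if $z\in r$. By the choice of $z$, these sets have total size $O(\size(M))$. Let $\mathcal S$ be the family of the nonempty ones, and let $T_M$ be the set of colors of the empty ones.

A \emph{layout} is a segment $[0,m]$, where $m\geq1$, together with a finite family of subintervals with integer endpoints, each colored $0$ or $1$. Its one-point intervals are called \emph{tokens}. A \emph{chain} of length $t\geq1$ is a sequence $I_1\Subset\cdots\Subset I_t$ of its intervals of the same color, and $I_t$ is the \emph{top} of the chain. The layout is \emph{good} if:
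\begin{enumerate}[(G1)]
\item every chain has length at most $p$; and
\item whenever two chains of different colors have total length greater than $p$, their tops meet.
\end{enumerate}
A \emph{layout of $V$} is obtained from a linear order of $V$ in which all members of $\mathcal S$ are consecutive. It has segment $[0,|V|]$, an interval $[a,b]$ of the appropriate color for each member occupying positions $a+1,\ldots,b$, and any number of tokens.

\begin{lem}\label{lem:cut}
The matrix $M$ has a circular layout of depth at most $p$ if and only if $V$ has a good layout with a token of each color in $T_M$.
\end{lem}

\begin{proof}
We may give $z$ the number $0$. In a circular layout, a row $r$ of color $0$ has a unique translate $[a,b]$ with $0\leq a\leq b\leq\ell-1$. A row $r$ of color $1$ has a unique translate $[b-\ell,a]$ with $0\leq a\leq b\leq\ell-1$. In both cases let $I_r=[a,b]$. These intervals form a layout of $V$ in which the trivial rows are tokens. The construction can be reversed, by placing equal trivial rows at the same token and discarding unused tokens.

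If $r$ and $s$ have color $0$, then $r\Subset s$ means $I_r\Subset I_s$. If both have color $1$, it means $I_s\Subset I_r$. If $r$ has color $0$ and $s$ has color $1$, it means $I_r\cap I_s=\emptyset$. In the remaining case it never holds. Thus the depth is at most $p$ exactly when (G1) and (G2) hold.
\end{proof}

\subsection{Signatures}\label{ssec:sign}

The \emph{type} of a chain is the triple $(c,t,E)$, where $c$ is its color, $t$ is its length, and $E\subseteq\{\mathrm L,\mathrm R\}$ records which of the left and right ends of the segment lie in its top. A \emph{signature} is a pair $(K,T)$, where $K$ is a set of types with $t\leq p$ and $T\subseteq\{0,1\}$. The number of signatures is bounded. A layout \emph{obeys} $(K,T)$ if it is good, the types of all its chains are in $K$, and it has a token of each color in $T$.

Suppose that $d\geq2$ layouts, called \emph{parts}, are placed side by side. Suppose also that we add a family $\Own$ of colored intervals, each of which is the union of the segments of two or more consecutive parts. We rescale so that part $i$ occupies $[3i-3,3i]$. The \emph{seed} $J(i,E)$ is the interval $[3i-2,3i-1]$, extended to $3i-3$ if $\mathrm L\in E$ and to $3i$ if $\mathrm R\in E$. For $u\geq0$, a \emph{$(c,u)$-extension} of an interval $J$ is a sequence $J=s_0\Subset s_1\Subset\cdots\Subset s_u$, where $s_1,\ldots,s_u$ are members of $\Own$ of color $c$. Its top is $s_u$.

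Let signatures $\sigma_i=(K_i,T_i)$ be given for $i\in[d]$. A \emph{formal chain} is either a chain of members of $\Own$, or a type $(c,t,E)\in K_i$ together with a $(c,u)$-extension of $J(i,E)$. In the second case it \emph{starts in part $i$}, has color $c$ and length $t+u$, and has the top of the extension. We say that $\sigma_1,\ldots,\sigma_d$ \emph{yield} $(K,T)$ if the formal chains satisfy (G1) and (G2), their types with respect to $[0,3d]$ are in $K$, and $T\subseteq T_1\cup\cdots\cup T_d$.

\begin{lem}\label{lem:compose}
The combined layout obeys a signature $\sigma$ if and only if its parts obey some signatures $\sigma_1,\ldots,\sigma_d$ that yield $\sigma$.
\end{lem}

\begin{proof}
If $I\Subset I'$ and $I'$ belongs to a part, then $I$ belongs to the same part. So a chain that does not lie entirely in $\Own$ consists of a chain of one part $i$, of some type $(c,t,E)$, followed by members of $\Own$. Replace the top of that initial chain by $J(i,E)$. This does not change which members of $\Own$ it is $\Subset$, which members of $\Own$ it meets, or which of $0$ and $3d$ it contains. Moreover, tops from two different parts meet exactly when their seeds do. Two seeds of the same part always meet.

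Suppose that the parts obey signatures yielding $\sigma$. Every chain then gives a formal chain of the same type. Condition (G2) holds for two chains inside one part because that part is good, and for any other two chains because it holds for their formal chains. Hence the combined layout obeys $\sigma$.

Conversely, if the combined layout obeys $\sigma$, then every part is good. Let $\sigma_i$ list exactly the types and token colors that occur in part $i$. Every formal chain now comes from a chain of the same type, and disjoint formal tops come from disjoint tops. Hence $\sigma_1,\ldots,\sigma_d$ yield $\sigma$.
\end{proof}

\subsection{Monotone sequences and boxes}\label{ssec:mono}

We keep the notation of the preceding subsection. Let $\lambda_{c,E,u}(i)$ be the largest left endpoint, and $\rho_{c,E,u}(i)$ the smallest right endpoint, of the top of a $(c,u)$-extension of $J(i,E)$. Both are undefined if there is no such extension. The next lemma shows that these numbers are close to being monotone in $i$.

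\begin{lem}\label{lem:mono}
Suppose that $\Own$ has no chain of length $p+1$, and fix $c$, $E$, and $u$. Then neither $\lambda_{c,E,u}$ nor $\rho_{c,E,u}$ has a strictly decreasing subsequence with more than $2^p$ terms.
\end{lem}

\begin{proof}
By reflection, it is enough to consider $\lambda=\lambda_{c,E,u}$. We write $l(s)$ and $r(s)$ for the endpoints of an interval $s$. For $s\in\Own$, let $h(s)\in[p]$ be the largest length of a chain of $\Own$ with top $s$. Whenever $\lambda(i)$ is defined, choose an extension $s^i_0\Subset\cdots\Subset s^i_u$ attaining it. The sequence $h(s^i_1),\ldots,h(s^i_u)$ is increasing, so there are at most $2^p$ possibilities for it. It suffices to prove that these sequences differ whenever $i<j$ and $\lambda(i)>\lambda(j)$.

Let $w$ be least such that $l(s^i_w)>l(s^j_w)$. Then $w\geq1$ and $l(s^i_w)<l(s^i_{w-1})\leq l(s^j_{w-1})$. If $r(s^j_{w-1})<r(s^i_w)$, then $s^j_0,\ldots,s^j_{w-1},s^i_w,\ldots,s^i_u$ is an extension of $J(j,E)$, which contradicts $\lambda(j)<\lambda(i)$. Therefore $r(s^i_w)\leq r(s^j_{w-1})<r(s^j_w)$. Hence $s^i_w\Subset s^j_w$, and so $h(s^i_w)<h(s^j_w)$.
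\end{proof}

A \emph{box} is a possibly empty subset of $\{0,\ldots,N\}^k$ specified by an integer lower bound and an integer upper bound on each coordinate. A list of boxes is \emph{monotone} if each of these $2k$ bounds is nondecreasing along the list.

\begin{lem}\label{lem:boxes}
Let $k$ be bounded. Given a bounded number of monotone lists with $b$ boxes in total, one can find in time $O(N+b)$ a point of $\{0,\ldots,N\}^k$ outside all the boxes, or decide that there is none.
\end{lem}

\begin{proof}
Consider one list. Let $f_x(a)$ be the number of its boxes whose lower bound on coordinate $x$ is at most $a$. Let $g_y(a)$ be the number of those whose upper bound on coordinate $y$ is less than $a$. These functions are nondecreasing and can be tabulated in time $O(N+b)$. A point $\tau$ lies in the $i$th box exactly when $\max_y g_y(\tau_y)<i\leq\min_x f_x(\tau_x)$. Thus $\tau$ avoids the list exactly when $f_x(\tau_x)\leq g_y(\tau_y)$ for some $x$ and $y$.

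We try each of the boundedly many ways of choosing one such inequality per list. To solve the resulting system, start with $\tau=0$ and, while some inequality $f_x(\tau_x)\leq g_y(\tau_y)$ fails, increase $\tau_y$ by one. If $\tau^*\geq\tau$ is a solution, then
\[ g_y(\tau^*_y)\geq f_x(\tau^*_x)\geq f_x(\tau_x)>g_y(\tau_y), \]
so $\tau^*\geq\tau$ still holds after the step. Within $kN+1$ steps we either reach a solution or leave $\{0,\ldots,N\}^k$. In the latter case the system has no solution.
\end{proof}

\subsection{Linear-time recognition algorithm}\label{ssec:algo}

Suppose that $\mathcal S$ has a PQ-tree. A \emph{layout of a node $v$} is defined like a layout of $V$, using a frontier of the subtree rooted at $v$ and the sets owned by the nodes of this subtree. If $v$ is internal, its layouts arise by placing layouts of its children side by side in a permitted order and adding the family $\Own$ of the intervals of the sets owned by $v$. Let $\Sigma(v)$ be the set of the signatures obeyed by some layout of $v$. Let $\size(v)$ be the number of children of $v$ plus the total size of the sets owned by $v$.

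\begin{lem}\label{lem:node}
Let $v$ be an internal node with children $w_1,\ldots,w_d$. From $\Sigma(w_1),\ldots,\Sigma(w_d)$ one can compute $\Sigma(v)$ in time $O(\size(v))$. Within the same time one can find, for each $\sigma\in\Sigma(v)$, an order of the children and signatures $\sigma_i\in\Sigma(w_i)$ such that any layouts obeying them combine into a layout of $v$ obeying $\sigma$.
\end{lem}

\begin{proof}
We test each signature $\sigma=(K,T)$ separately.

\medskip\noindent\emph{Case 1: $v$ is a P-node.}
Every member of $\Own$ is the whole segment. So a layout of $v$ can be built by appending the children one at a time and adding $\Own$ in the last step. Regard $\Sigma(w_i)$ as a letter of a bounded alphabet. By Lemma~\ref{lem:compose} for two parts, the orders of the children that allow $\sigma$ are those whose word is accepted by a certain nondeterministic automaton. This automaton guesses a signature from each letter and keeps a signature for the prefix read so far. It depends only on $p$, $\sigma$, and the colors occurring in $\Own$.

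By Theorem~\ref{thm:parikh}, we can test in constant time whether some word with prescribed letter counts is accepted from a prescribed state. One such test decides whether $\sigma\in\Sigma(v)$. If so, we obtain an order and signatures by choosing, $d$ times, a transition after which the remaining letter counts still pass the test.

\medskip\noindent\emph{Case 2: $v$ is a Q-node.}
We treat the two permitted orders separately; let the order be $w_1,\ldots,w_d$, and let $N=3d$. By Lemma~\ref{lem:compose}, we must look for signatures $\sigma_i=(K_i,T_i)\in\Sigma(w_i)$ that yield $\sigma$.

\emph{Step 1: computing extensions.} Fix a color $c$ and a weight function $\omega$ on intervals. For $J$ a seed or a member of $\Own$, let $\omega_u(J)$ be the largest weight of the top of a $(c,u)$-extension of $J$, or $-\infty$ if there is none. Then $\omega_0=\omega$, and $\omega_u(J)$ is the maximum of $\omega_{u-1}(s)$ over the $s\in\Own$ of color $c$ with $J\Subset s$.

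To compute $\omega_u$, take an array $A[0],\ldots,A[N]$ filled with $-\infty$ and let $y$ run from $N$ down to $0$. First set $\omega_u(J)=A[x]$ for each $J=[x,y]$. Then, for each $s=[a,y]\in\Own$ of color $c$ and each $x$ with $a<x<y$, replace $A[x]$ by $\max(A[x],\omega_{u-1}(s))$. This takes time $O(\size(v))$.

We do this for all $u\leq p$, with $\omega$ equal in turn to the left endpoint, minus the right endpoint, and the indicator of containing exactly a given subset of $\{0,N\}$. We obtain all the values $\lambda_{c,E,u}(i)$ and $\rho_{c,E,u}(i)$, the types of the formal chains arising from each seed, and the same data for the chains of $\Own$. If $\Own$ has a chain of length $p+1$, then $\Sigma(v)$ is empty. We assume it has none.

\emph{Step 2: separating the children.} Consider vectors $\tau\in\{0,\ldots,N\}^{2p+2}$ with coordinates $\tau_{c,t}$ and $\tau_c$, for $c\in\{0,1\}$ and $t\in[p]$. A formal chain of color $c$, length $t$, and top $[a,b]$ \emph{respects} $\tau$ if its type is in $K$ (so that $t\leq p$) and
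\[ a\leq\tau_{c,t'}\ \text{ for } 1\leq t'\leq t,\qquad \tau_{1-c,t'}\leq b\ \text{ for } p-t<t'\leq p. \]
We claim that $\sigma_1,\ldots,\sigma_d$ yield $\sigma$ if and only if there is a $\tau$ respected by all formal chains and such that $\tau_c\in[d]$ and $c\in T_{\tau_c}$ for each $c\in T$.

Only (G2) needs an argument. Suppose that two formal chains respecting $\tau$ have colors $c$ and $1-c$, lengths $t$ and $t'$ with $t+t'>p$, and tops $[a,b]$ and $[a',b']$. Then $a\leq\tau_{c,t}\leq b'$ and $a'\leq\tau_{1-c,t'}\leq b$, so the tops meet. Conversely, if (G2) holds, take as $\tau_{c,t}$ the largest left endpoint of the top of a formal chain of color $c$ and length at least $t$, or $0$ if there is none. This proves the claim.

We say that child $i$ \emph{accepts} $\tau$ if, for some $\sigma_i\in\Sigma(w_i)$, all formal chains starting in part $i$ respect $\tau$, and $T_i$ contains every $c\in T$ with $\tau_c=i$. This does not involve the choices made for other children. The remaining conditions concern the chains of $\Own$ and the requirement $\tau_c\in[d]$, and they confine $\tau$ to one box $B_0$. So we need a point of $B_0$ that every child accepts.

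\emph{Step 3: finding $\tau$.} The \emph{thresholds} of child $i$ are $i$, $i+1$, and all the numbers $\lambda_{c,E,u}(i)$ and $\rho_{c,E,u}(i)+1$. We denote them by $\theta_1(i),\ldots,\theta_e(i)$, where $e$ is bounded.

By Lemma~\ref{lem:mono}, the defined terms of each sequence $\theta_h$ split into at most $2^p$ nondecreasing subsequences. These are found in time $O(d)$ by appending each term to the first subsequence that can take it. The undefined terms form one more subsequence, and we set them to $0$. The common refinement of these $e$ partitions of $[d]$ has a bounded number of classes, and every $\theta_h$ is nondecreasing on every class.

The truth values of the comparisons $\tau_x\geq\theta_h(i)$, over all coordinates $x$ and all $h\in[e]$, determine in constant time whether child $i$ accepts $\tau$. For each pattern $\pi$ of truth values, the vectors with pattern $\pi$ at child $i$ form a box $B(i,\pi)$. Each lower bound of this box is the maximum of $0$ and some of the $\theta_h(i)$. Each upper bound is the minimum of $N$ and some of the $\theta_h(i)-1$. The indices $h$ involved depend only on $\pi$ and on the coordinate.

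Hence, for each class and each $\pi$, the boxes $B(i,\pi)$ of the children $i$ in the class that reject the pattern $\pi$ form a monotone list. The complement of $B_0$ is a union of boundedly many boxes, each of which we regard as a list by itself. Lemma~\ref{lem:boxes} now finds a suitable $\tau$, if there is one, in time $O(d)$. From $\tau$ we read off $\sigma_1,\ldots,\sigma_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We build $\mathcal S$ and apply Theorem~\ref{thm:pq}. If there is no PQ-tree, then $V$ has no layout and we reject. Otherwise, we compute $\Sigma(v)$ for each leaf $v$ by trying the sixteen possible sets of tokens, and then for the internal nodes by Lemma~\ref{lem:node}. Each set has a single owner, so the total time is linear.

By Lemmas~\ref{lem:circular} and~\ref{lem:cut}, $M$ has a $(p,1)$-bimodel exactly when some signature $(K,T)$ at the root satisfies $T_M\subseteq T$. In that case, we follow the stored choices from the root down to obtain a good layout, and convert it into a bimodel. To find a $D_p$-circular order, we first delete the trivial rows and then output the order of the columns in the circular layout.
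\end{proof}

Unlike Theorem~\ref{thm:safe}, this algorithm does not return an obstruction. As both properties pass to submatrices, a minimal one can be found in quadratic time by trying to delete each row and each column in turn.

\section{Circular-arc bigraphs}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Subsection~\ref{ssec:graph} associates a bipartite graph with each planar monotone formula, and Subsection~\ref{ssec:correct} shows that it is an interval bigraph exactly when the formula is satisfiable. Subsection~\ref{ssec:earlier} relates this to earlier work.

The idea is the following. At each variable, an interval bimodel can leave a gap between two consecutive intervals of one side or between two consecutive intervals of the other side, but not both. Each clause has a vertex that must be placed in such a gap at one of its variables.

\subsection{The graph $G_\Phi$}\label{ssec:graph}

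Let $\Phi$ be a formula with a monotone rectilinear drawing, with two or three distinct variables in each clause. We number the variables $1,\ldots,n$ from left to right. For $0\leq k\leq n+1$, let $W_k=[4k-1,4k+1]$ be the $k$th \emph{window}. After stretching the drawing horizontally, variable $k$ is drawn in the interior of $W_k$.

Let $F_C$ be the set of the \emph{feet} of a clause $C$, that is, the points where its vertical segments reach the line. Two clauses $C$ and $D$ of the same sign have no common foot and their feet do not alternate, as the drawing has no crossings. Hence $F_C$ lies either between two consecutive feet of $D$ or outside $[\min F_D,\max F_D]$. Fix $\delta>0$ smaller than every nonzero distance from a foot to another foot or to an end of a window.

The graph $G_\Phi$ has sides $V^+$ and $V^-$. For each sign $\eps$, the side $V^\eps$ contains the following \emph{bars}, each of which comes with an interval called its \emph{template}:
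\begin{itemize}
\item for $0\leq s\leq n$, a \emph{link} $e^\eps_s$ with template $[4s+1,4s+3]$;
\item for each clause $C$ of sign $\eps$, a \emph{span} $u_C$ with template $[\min F_C,\max F_C]$;
\item for each two consecutive feet $t<t'$ of a clause $C$ of sign $\eps$, a \emph{blocker} of $C$ with template $[t+\delta,t'-\delta]$.
\end{itemize}
The template of a bar begins in a window $W_\alpha$ and ends in a window $W_\beta$ with $\alpha<\beta$. The \emph{range} of the bar is $[4\alpha,4\beta]$. By the observation above and the choice of $\delta$,
\begin{equation}\label{eq:feet}
\text{the template of a bar in $V^\eps$ contains all or none of the feet of each clause of sign $\eps$.}
\end{equation}
There are two further kinds of vertices:
\begin{itemize}
\item for $0\leq s\leq n$ and $j\in[3]$, two \emph{markers} $m^+_{s,j}\in V^+$ and $m^-_{s,j}\in V^-$, whose range is the single point $4s+1+j/2$;
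\item for each clause $C$ of sign $\eps$, a \emph{probe} $c_C\in V^{-\eps}$.
\end{itemize}
Two vertices on opposite sides, neither of which is a probe, are adjacent exactly when their ranges meet. The probe of a clause $C$ of sign $\eps$ is adjacent exactly to the bars in $V^\eps$ whose templates contain $F_C$. In particular, $c_C$ is adjacent to $u_C$, but to no link and to no blocker of $C$. The graph $G_\Phi$ is connected and can be built in polynomial time.

\subsection{NP-completeness}\label{ssec:correct}

\begin{lem}\label{lem:complete}
If $\Phi$ is satisfiable, then $G_\Phi$ is an interval bigraph.
\end{lem}

\begin{proof}
Fix a satisfying assignment. We call $W_k$ \emph{open for $+$} and \emph{closed for $-$} if variable $k$ is true or $k\in\{0,n+1\}$. Otherwise, we call it open for $-$ and closed for $+$. We assign intervals as follows.
\begin{itemize}
\item A bar in $V^\eps$ gets the union of its template with all the windows that meet the template and are closed for $\eps$.
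\item A marker gets its range.
\item The probe of a clause $C$ of sign $\eps$ gets a foot of $C$ lying in a window open for $\eps$. There is one because $C$ is satisfied.
\end{itemize}

The interval of a bar with range $[4\alpha,4\beta]$ contains $[4\alpha+1,4\beta-1]$ and is contained in $[4\alpha-1,4\beta+1]$. Markers lie outside all windows and probes lie inside windows. So all pairs involving a marker are represented correctly.

Consider two bars on opposite sides. If their ranges are disjoint, so are their intervals. Otherwise, both templates meet a common window. This window is closed for one of the two bars and is thus contained in its interval. Hence the two intervals meet.

Finally, let $C$ have sign $\eps$. Inside the window containing $c_C$, the interval of each bar in $V^\eps$ agrees with its template. By~\eqref{eq:feet}, it contains the point assigned to $c_C$ exactly when the bar is adjacent to $c_C$. Two probes on opposite sides lie in different windows and so do not meet.
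\end{proof}

\begin{lem}\label{lem:sound}
If $G_\Phi$ is an interval bigraph, then $\Phi$ is satisfiable.
\end{lem}

\begin{proof}
Let $I(v)=[l(v),r(v)]$ be the intervals of a bimodel. Choose a point $x_{s,j}\in I(m^+_{s,j})\cap I(m^-_{s,j})$ for each $s$ and $j$. Every vertex whose interval contains $x_{s,j}$ is adjacent to $m^+_{s,j}$ or to $m^-_{s,j}$. In particular, the intervals of all other markers avoid $x_{s,j}$, and the chosen points are distinct. Let $y_s$ be the median of $x_{s,1}$, $x_{s,2}$, and $x_{s,3}$.

\medskip\noindent Claim 1: \emph{If a bar $w$ has range $[4\alpha,4\beta]$, then $y_s\in I(w)$ if and only if $\alpha\leq s<\beta$.}
If $y_s\in I(w)$, then $w$ is adjacent to a marker with first index $s$, so $\alpha\leq s<\beta$. Conversely, let $\alpha\leq s<\beta$ and $x_{s,i}<y_s<x_{s,j}$. The bar $w$ is adjacent to one of $m^+_{s,i}$ and $m^-_{s,i}$, whose interval contains $x_{s,i}$ and avoids $y_s$. So $I(w)$ has a point to the left of $y_s$. Using $j$ instead of $i$, it also has a point to the right of $y_s$. This proves the claim.

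\medskip\noindent Claim 2: \emph{After reflecting the line if necessary, $y_0<y_1<\cdots<y_n$.}
For $k\in[n]$, the links $e^+_{k-1}$ and $e^-_k$ are adjacent, as both ranges contain $4k$. So $I(e^+_{k-1})\cup I(e^-_k)$ is an interval. By Claim~1, it contains $y_{k-1}$, $y_k$, and no other $y_s$. Thus $y_{k-1}$ and $y_k$ are consecutive among the distinct points $y_0,\ldots,y_n$, and the claim follows.

\medskip
We say that variable $k$ is \emph{$\eps$-split} if $r(e^\eps_{k-1})<l(e^\eps_k)$.

\medskip\noindent Claim 3: \emph{No variable is both $+$-split and $-$-split.}
The link $e^+_k$ is adjacent to $e^-_{k-1}$, and $e^-_k$ is adjacent to $e^+_{k-1}$. So such a variable $k$ would give the contradiction
\[ r(e^+_{k-1})<l(e^+_k)\leq r(e^-_{k-1})<l(e^-_k)\leq r(e^+_{k-1}). \]

\noindent Claim 4: \emph{Every clause $C$ of sign $\eps$ has an $\eps$-split variable.}
Let $k_1<\cdots<k_h$ be the variables of $C$, and let $x\in I(c_C)\cap I(u_C)$. By Claim~1, $I(u_C)$ contains $y_{k_1}$ but neither $y_{k_1-1}$ nor $y_{k_h}$. Hence $y_{k_1-1}<x<y_{k_h}$. Also by Claim~1, the interval of the $i$th blocker of $C$ contains $[y_{k_i},y_{k_{i+1}-1}]$. It avoids $x$, because this blocker is not adjacent to $c_C$. Therefore $y_{k-1}<x<y_k$ for some $k\in\{k_1,\ldots,k_h\}$. The intervals $I(e^\eps_{k-1})$ and $I(e^\eps_k)$ contain $y_{k-1}$ and $y_k$, respectively. They avoid $x$, because no link is adjacent to $c_C$. Hence $k$ is $\eps$-split.

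\medskip
Make a variable true exactly when it is $+$-split. By Claims~3 and~4, this assignment satisfies every clause.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both problems are in NP, since a bimodel can be described by the order of its endpoints. Recognizing interval bigraphs is NP-hard by Theorem~\ref{thm:sat} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}.

For a bipartite graph $G$, let $G+K_2$ be its disjoint union with an edge. If $G$ is an interval bigraph, then $G+K_2$ is an interval bigraph and hence a circular-arc bigraph. Conversely, in a bimodel of $G+K_2$ by arcs, the two arcs of the added edge share a point. This point lies in no arc of $G$, and cutting the circle there gives an interval bimodel of $G$. So recognizing circular-arc bigraphs is NP-hard as well.
\end{proof}

The structural results of~\cite{Safe} are equally unlikely to extend to the whole class.

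\begin{cor}
Unless $\mathrm{NP}=\mathrm{coNP}$, neither circular-arc bigraphs nor interval bigraphs can be characterized by a family of forbidden induced subgraphs whose membership problem is in NP.
\end{cor}

\begin{proof}
Such a family would place an NP-complete problem in coNP.
\end{proof}

A digraph is an \emph{interval digraph}~\cite{SDRW} (resp.\ a \emph{circular-arc digraph}~\cite{SDW}) if each vertex $v$ can be given two intervals (resp.\ arcs) $S_v$ and $T_v$ so that $uv$ is an edge exactly when $S_u$ meets $T_v$. A \emph{normal circular-arc graph} is the intersection graph of a family of arcs no two of which cover the circle.

\begin{cor}
The recognition problems for interval digraphs, circular-arc digraphs, and normal circular-arc graphs are NP-complete.
\end{cor}

\begin{proof}
Membership in NP is as before. Orient the edges of a bipartite graph $G$ from one side to the other. The result is an interval digraph exactly when $G$ is an interval bigraph, because the unused set of each vertex can be a separate point away from everything else. By the cutting argument above, such an orientation of $G+K_2$ is a circular-arc digraph under the same condition. Finally, Hell and Huang~\cite{HH} proved that a bipartite graph is an interval bigraph if and only if its complement is a normal circular-arc graph.
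\end{proof}

Theorems~\ref{thm:linear} and~\ref{thm:hard} leave open the complexity of finding $(p,q)$-bimodels for fixed $p,q\geq2$. We also do not determine the complexity of finding $(p,1)$-bimodels when $p$ is part of the input.

\subsection{Connection with earlier algorithms for interval bigraphs}\label{ssec:earlier}

The algorithm of~\cite{Rafiey} (we refer to Algorithm~1 of the arXiv version) works with the \emph{pair digraph} of a bipartite graph. Its vertices are the ordered pairs of distinct vertices of the graph, and its edges are:
\begin{enumerate}[(E1)]
\item $(u,v)\to(u',v)$, if $u$ and $v$ are on the same side and $u'$ is adjacent to $u$ but not to $v$;
\item $(u,v)\to(u,v')$, if $u$ and $v$ are nonadjacent and on opposite sides and $v'$ is adjacent to $v$.
\end{enumerate}
Reversing all the pairs of a strong component gives its \emph{coupled} component. The algorithm selects one of each two coupled nontrivial components, and closes the selection under the edges and under transitivity. It rejects only if some component is coupled with itself or the selected pairs contain a cycle. Otherwise, its last stage completes the selection, and the result is taken to certify an interval bigraph. The following lemma shows that this last stage is not valid.

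\begin{lem}\label{lem:pair}
For every $\Phi$, satisfiable or not, there is a strict partial order on the vertices of $G_\Phi$ that is closed under \textup{(E1)} and \textup{(E2)} and contains exactly one of each two coupled nontrivial components.
\end{lem}

The proof is in Appendix~\ref{sec:app}. Now let
\[ \Phi_0=\bigwedge_{1\leq i<j\leq3}(z_i\vee z_j)\wedge(\neg z_i\vee\neg z_j). \]
This formula has a monotone rectilinear drawing. It is unsatisfiable, because it asks for three pairwise different truth values. By Lemma~\ref{lem:sound}, the graph $G_{\Phi_0}$, which has $50$ vertices, is not an interval bigraph. However, a run of the algorithm that selects the components given by Lemma~\ref{lem:pair} never meets a cycle, and so does not reject it.

\appendix
\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Give each probe $c_C$ the range of $u_C$, and write $[a(v),b(v)]$ for the range of a vertex $v$. Adjacent vertices have intersecting ranges. The range of a probe has positive length and is contained in the range of each of its neighbors. If a bar $w$ and a probe $c$ are nonadjacent and on opposite sides, then the template of $w$ avoids the first and last feet of the clause, by~\eqref{eq:feet}. Hence
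\begin{equation}\label{eq:avoid}
a(w)<a(c)\ \Rightarrow\ b(w)\leq a(c),\qquad\qquad b(w)>b(c)\ \Rightarrow\ a(w)\geq b(c).
\end{equation}
These implications also hold when $w$ is a marker.

Let $g(v)=a(v)$ if $v$ is a probe, and $g(v)=b(v)$ otherwise. We put $u\prec v$ if $b(u)<g(v)$. When $b(u)=g(v)$, we put $u\prec v$ in two cases: if $u$ and $v$ are on the same side and $u$ is a probe, and if they are on opposite sides and $v$ is a probe.

This relation is irreflexive. If $u\prec v\prec w$, then $b(u)\leq g(v)\leq b(v)\leq g(w)$. If equality holds throughout, then $v$ is not a probe, so $u$ and $w$ both are. In either case $u\prec w$. Thus $\prec$ is a strict partial order.

\emph{Closure under \textup{(E1)}.} Let $u\prec v$ and $u'$ be as in (E1). If $u'$ is a probe, then $u$ is a bar and $b(u')\leq b(u)<g(v)$, so $u'\prec v$. Suppose that $u'$ is not a probe. If $u$ is a probe, then $a(u')<b(u)\leq g(v)$, and otherwise $a(u')\leq b(u)<g(v)$. So $a(u')<g(v)$. If $v$ is a probe, then~\eqref{eq:avoid} gives $b(u')\leq g(v)$, whence $u'\prec v$. If $v$ is not a probe, then the ranges of $u'$ and $v$ are disjoint, whence $b(u')<a(v)$ and again $u'\prec v$.

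\emph{Closure under \textup{(E2)}.} Let $u\prec v$ and $v'$ be as in (E2). We first check that $b(u)\leq a(v)$. This is immediate if $v$ is a probe. Otherwise $b(u)<b(v)$, and it follows from~\eqref{eq:avoid} if $u$ is a probe, and from the disjointness of the ranges if it is not. Also $a(v)\leq g(v')$, since $v'$ is adjacent to $v$. So $u\prec v'$, except possibly when $b(u)=a(v)=g(v')$. In that case $v$ is not a probe, as otherwise $g(v')\geq b(v)>a(v)$. Since $u$ and $v$ are nonadjacent and their ranges meet, $u$ is then a probe. As $v'$ is on the same side as $u$, we get $u\prec v'$.

\emph{Components.} As shown in~\cite[Section~2]{Rafiey}, each nontrivial component contains all four pairs in $\{x,y\}\times\{x',y'\}$ for some two edges $xy$ and $x'y'$ forming an induced matching. We take $x$ and $x'$ on the same side. By the closure just proved and by antisymmetry, it suffices to show that one of these four pairs is comparable under $\prec$.

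If $\{x,y'\}$ or $\{x',y\}$ contains no probe, then its two vertices have disjoint ranges and are comparable. Otherwise, since no two probes are adjacent, we may assume that $x$ and $x'$ are the probes of two clauses $C$ and $D$ of the same sign. If $F_D$ lay between two feet of $C$, then every neighbor of $x$ would be adjacent to $x'$, which fails for $y$. Symmetrically, $F_C$ does not lie between two feet of $D$. So one of $F_C$ and $F_D$ lies entirely to the left of the other. Hence $b(x)\leq a(x')$ or $b(x')\leq a(x)$, and $x$ and $x'$ are comparable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGS} A.~Basu, S.~Das, S.~Ghosh, and M.~Sen. Circular-arc bigraphs and its subclasses. \emph{J. Graph Theory}, 73(4):361--376, 2013.

\bibitem{dBK} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. \emph{Internat. J. Comput. Geom. Appl.}, 22(3):187--205, 2012.

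\bibitem{BL} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. System Sci.}, 13(3):335--379, 1976.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16(2):285--296, 1966.

\bibitem{HKM} F.~Harary, J.~A. Kabell, and F.~R. McMorris. Bipartite intersection graphs. \emph{Comment. Math. Univ. Carolin.}, 23(4):739--745, 1982.

\bibitem{HH} P.~Hell and J.~Huang. Interval bigraphs and circular arc graphs. \emph{J. Graph Theory}, 46(4):313--327, 2004.

\bibitem{KOS} P.~Klav\'ik, Y.~Otachi, and J.~\v Sejnoha. On the classes of interval graphs of limited nesting and count of lengths. \emph{Algorithmica}, 81, 2019. arXiv:1510.03998.

\bibitem{Muller} H.~M\"uller. Recognizing interval digraphs and interval bigraphs in polynomial time. \emph{Discrete Appl. Math.}, 78:189--205, 1997.

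\bibitem{MR} H.~M\"uller and A.~Rafiey. Interval $H$-graphs: Recognition and forbidden obstructions. arXiv:2503.00672, 2025.

\bibitem{Parikh} R.~J. Parikh. On context-free languages. \emph{J. ACM}, 13(4):570--581, 1966.

\bibitem{PD} I.~Paul and A.~K. Das. New vertex ordering characterizations of circular-arc bigraphs. arXiv:2503.10852, 2025.

\bibitem{Rafiey} A.~Rafiey. Recognizing interval bigraphs by forbidden patterns. \emph{J. Graph Theory}, 100, 2022. arXiv:1211.2662.

\bibitem{Safe} M.~D. Safe. Circularly compatible ones, $D$-circularity, and proper circular-arc bigraphs. arXiv:1906.00321, 2019.

\bibitem{SDRW} M.~Sen, S.~Das, A.~B. Roy, and D.~B. West. Interval digraphs: An analogue of interval graphs. \emph{J. Graph Theory}, 13(2):189--202, 1989.

\bibitem{SDW} M.~Sen, S.~Das, and D.~B. West. Circular-arc digraphs: A characterization. \emph{J. Graph Theory}, 13(5):581--592, 1989.

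\bibitem{Tucker} A.~Tucker. Matrix characterizations of circular-arc graphs. \emph{Pacific J. Math.}, 39(2):535--545, 1971.

\end{thebibliography}

\end{document}
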